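\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\K}{{\mathbb K}}
\newcommand{\bS}{{\mathbb S}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\RGC}{\mathsf{RGC}}
\newcommand{\ORGC}{\mathsf{ORGC}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\rgc}{\mathfrak{rgc}}
\newcommand{\orgc}{\mathfrak{orgc}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\Lie}{\mathcal{L}\mathit{ie}}
\newcommand{\Ga}{\Gamma}
\newcommand{\p}{\partial}
\newcommand{\bu}{\bullet}
\newcommand{\ot}{\otimes}
\newcommand{\lon}{\longrightarrow}
\newcommand{\sip}{\smallskip}

\begin{document}

\title{Ribbon quivers and $\cM_{g,m}$ via one bicomplex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short self-contained proof of S.\ Merkulov's theorem that, for every $d\in\Z$, the complex of ribbon quivers $\ORGC_{d+1}$ has the same cohomology as the ribbon graph complex $\RGC_d$, and hence computes the compactly supported cohomology of the moduli spaces $\cM_{g,m}$. Both complexes are read off a single bicomplex. Its columns are computed by a short exact sequence, and its rows by an explicit homotopy.

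\sip

A truncation of the same bicomplex shows that the dg Lie algebras $\rgc_d$ and $\orgc_{d+1}$ are quasi-isomorphic.
\end{abstract}

\maketitle

{\Large
\section{\bf Introduction}
}

\subsection{Ribbon quivers and the cohomology of $\cM_{g,m}$}
Fix integers $d\in\Z$, $g\geq 0$ and $m\geq 1$ with $2g+m\geq 3$. Ribbon graphs of genus $g$ with $m$ labelled boundaries span a complex $\RGC_d^{(g,m)}$ in which vertices have degree $d$, edges have degree $1-d$, and the differential splits vertices. The classical cell decomposition of the moduli space \cite{P,K} gives
\begin{equation}\label{Penner}
H^\bu(\RGC_d^{(g,m)})\simeq H_c^{\bu+(d-1)m+d(2g-1)}(\cM_{g,m});
\end{equation}
see \cite{MW} for the role of $d$. Fixing a direction on every edge and forbidding closed directed paths, one gets the complex $\ORGC_d^{(g,m)}$ of {\it ribbon quivers}. It was introduced by S.\ Merkulov in \cite{M3}, and our purpose is to give a simple proof of his main result.

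\subsubsection{\bf Theorem}\label{Thm1}
{\it For all $d,g,m$ as above there is an $\bS_m$-equivariant isomorphism}
$$
H^\bu(\RGC_d^{(g,m)})\simeq H^\bu(\ORGC_{d+1}^{(g,m)}).
$$

\sip

The product over all $(g,m)$ is the isomorphism $H^\bu(\RGC_d)\simeq H^\bu(\ORGC_{d+1})$ of \cite[Theorem 1.1.1]{M3}. Formula (\ref{Penner}) then identifies the cohomology of ribbon quivers with that of the moduli spaces; it plays no role in the proof.

\subsection{Compatibility with Lie brackets}
Graphs with one boundary can be inserted into each other's vertices. This makes
$$
\rgc_d=\prod_{g\geq 1}\RGC_d^{(g,1)},\qquad \orgc_{d+1}=\prod_{g\geq 1}\ORGC_{d+1}^{(g,1)}
$$
into dg Lie algebras \cite{MW,M3}. Our argument gives \cite[Theorem 1.2.1]{M3} as well, with no further computation of cohomology.

\subsubsection{\bf Theorem}\label{Thm2}
{\it For every $d\in\Z$ there are quasi-isomorphisms of dg Lie algebras
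$$
\orgc_{d+1}\longleftarrow \fb' \lon \rgc_d .
$$
In particular, $\rgc_d$ and $\orgc_{d+1}$ are $\Lie_\infty$ quasi-isomorphic.}

\sip

We do not revisit the applications of these two theorems to pre-Calabi-Yau algebras given in \cite[\S 5]{M3}.

\subsection{The argument and its relation to earlier proofs}
We consider ribbon graphs in which some edges are {\it solid}\, (directed) and the others are {\it dotted}, and in which the solid edges form no closed directed path. One differential splits a vertex along a new solid edge, and the other makes a solid edge dotted. The bottom row of this bicomplex is $\ORGC_{d+1}$. All other rows are contractible, because one can always insert a solid edge at the end of a dotted one. The cohomology of the columns is $\RGC_d$, because each underlying graph contributes exactly one class.

\sip

For graphs without ribbon structure the analogue of Theorem \ref{Thm1} is due to T.\ Willwacher \cite{W2}; other proofs are in \cite{Z,M1,MWW}. The proof in \cite{M3} follows \cite{MWW}. It uses a complex with two types of vertices, constructed in \cite{M2} by twisting a morphism from the operad of curved homotopy Lie algebras, and two acyclicity statements proved by successive filtrations. A second, recent proof of Theorem \ref{Thm1} is mentioned in \cite{M4}; we have not been able to consult it and so cannot compare it with ours.

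\sip

The work closest to ours is that of M.\ \v Zivkovi\'c \cite{Z} (see also \cite{AWZ,M1}). The solid and dotted edges, the differential relating them, and the idea of computing its cohomology one edge of a spanning tree at a time all come from there. The dimension count in Lemma \ref{LemA} is also a special case of a theorem of A.\ Hultman \cite{H}, which extends \cite{BW}; we prove it directly. In \cite{Z} a dotted edge abbreviates a combination of paths of length two. One arrives at such edges by eliminating bivalent vertices through several spectral sequences, and then has to construct and check an explicit chain map, which does not respect the brackets.

\sip

The new point here is to {\it keep}\, all bivalent vertices and to adjoin dotted edges as independent generators. The familiar device of inserting a bivalent vertex (cf.\ \cite{W1,Z}) then becomes a contracting homotopy for the whole splitting differential (Lemma \ref{LemB}), and the bicomplex inherits a Lie bracket. No twisting, no reduction of valencies and no formula for a comparison map are needed.

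\subsection{Some notation}
The ground field $\K$ has characteristic zero, differentials have degree $+1$, and the Koszul sign rule is always in force. Graphs and subgraphs are finite and connected; loops and multiple edges are allowed. We write $V(G)$ and $E(G)$ for the sets of vertices and edges of $G$, and $G/J$ for the result of collapsing a subgraph $J$ to a vertex.

\bigskip

{\Large
\section{\bf Complexes and dg Lie algebras of ribbon graphs}
}

This section only restates the definitions of \cite[\S 2]{M3} in a form convenient for signs.

\subsection{Reminder on ribbon graphs and quivers}
A {\it ribbon graph}\, is a graph with a cyclic order of the half-edges at each vertex. It has {\it type}\, $(g,m)$ if it thickens to a surface of genus $g$ with $m$ boundaries; these are labelled by $1,\ldots,m$. Its loop number is then
$$
b=\#E(G)-\#V(G)+1=2g+m-1\geq 2,
$$
so the vertex of valency $\geq 3$ required in \cite{M3} exists automatically. Bivalent vertices are allowed. Univalent ones may be allowed throughout or forbidden throughout; the proofs cover both conventions.

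\sip

An edge is {\it inner}\, if it joins two distinct vertices, neither of them univalent. Contracting an inner edge preserves the type and the set of univalent vertices.

\sip

An {\it arrow}\, is an edge with a direction, so each edge is a pair $e=\{a,\bar a\}$ of opposite arrows. A set $S$ of arrows is {\it acyclic}\, if it contains no closed directed path. In particular, it contains no loop and no pair $a,\bar a$. A {\it ribbon quiver}\, is a pair $\Ga=(G,S)$, where $G$ is a ribbon graph and $S$ is an acyclic set containing an arrow of every edge.

\subsection{Orientations}
Replacing $d$ by $d+2$ changes no signs and lowers all degrees in loop number $b$ by $2b$. As $b$ is additive under insertion of graphs, we may assume in both theorems that $d\geq 0$.

\sip

Let $W(G)$ be the space of formal linear combinations of vertices whose coefficients sum to zero, placed in degree $1$. An arrow $a$ from $v$ to $w$ defines $[a]:=w-v\in W(G)$. The top exterior power $L(G)$ of $W(G)$ is a line of degree $\#V(G)-1$ on which permutations of vertices act by their sign. Since $W(G/J)=W(G)/W(J)$, the wedge product gives an isomorphism $L(G/J)\ot L(J)\to L(G)$.

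\sip

Attach to each arrow $a$ a symbol $\epsilon_a=(-1)^d\epsilon_{\bar a}$ of degree $1-d$ and a symbol $s_a$ of degree $-d$. The orientation lines of a graph $G$ in $\RGC_d$ and of a quiver $\Ga=(G,S)$ in $\ORGC_{d+1}$ are
\begin{equation}\label{or}
\fo(G)=L(G)^{\ot d}\ot\bigotimes_{\{a,\bar a\}\in E(G)}\K\epsilon_a,
\qquad
\fo(\Ga)=L(G)^{\ot (d+1)}\ot\bigotimes_{a\in S}\K s_a .
\end{equation}
Multiplying factor by factor, we get associative products $\fo(G/J)\ot\fo(J)\stackrel{\simeq}{\to}\fo(G)$, and likewise for quivers. We write them by juxtaposition, with $yx=(-1)^{|x||y|}xy$. A single non-loop edge $e=\{a,\bar a\}$ and a single arrow $a$ carry canonical elements of degree $1$,
$$
\tau_e=[a]^{\ot d}\ot\epsilon_a=[\bar a]^{\ot d}\ot\epsilon_{\bar a}\in\fo(e),
\qquad
\tau_a=[a]^{\ot(d+1)}\ot s_a\in\fo(a).
$$
As these elements are odd, multiplications by any two of them anticommute.

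\subsection{The complexes $\RGC_d$ and $\ORGC_{d+1}$}
We identify coinvariants with invariants by sending an oriented graph to the sum of its images under all isomorphisms. An element of $\RGC_d^{(g,m)}$ is then a family $x=(x_G\in\fo(G))$, indexed by ribbon graphs of type $(g,m)$ and invariant under their isomorphisms. An element of $\ORGC_{d+1}^{(g,m)}$ is an invariant family $(x_\Ga\in\fo(\Ga))$ indexed by ribbon quivers. In these terms the vertex splitting differentials read
\begin{equation}\label{delta}
(\delta x)_G=\sum_{e\ \mathrm{inner}}\tau_e\, x_{G/e},
\qquad
(\delta x)_\Ga=\sum_{a\in S\ \mathrm{inner}}\tau_a\, x_{\Ga/a}.
\end{equation}
Here and below, a component indexed by a graph which does not belong to the complex (for instance, one with a closed directed path) is zero. The formulae of \cite{M3} differ from (\ref{delta}) by non-zero constant factors. These are removed by rescalings $x_G\mapsto c^{\#E(G)}x_G$, which preserve the products defined next.

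\subsection{The dg Lie algebras $\rgc_d$ and $\orgc_{d+1}$}
A subgraph $J$ of a ribbon graph $G$ inherits a ribbon structure. If $J$ has exactly one boundary, the remaining half-edges at its vertices are cyclically ordered along that boundary. Then $G/J$ is a ribbon graph with the same boundaries as $G$, and $G$ is one of the graphs obtained by inserting $J$ into a vertex of $G/J$. Thus the insertion product in $\rgc_d$ and its bracket are
\begin{equation}\label{preLie}
(x\circ y)_G=\sum_{J}x_{G/J}\,y_J,
\qquad
[x,y]=x\circ y-(-1)^{|x||y|}y\circ x,
\end{equation}
where $J$ runs over the subgraphs of $G$ with one boundary. The same formulae, with quivers in place of graphs, describe $\orgc_{d+1}$.

\bigskip

{\Large
\section{\bf Proof of Theorem \ref{Thm1}}
}

\subsection{An auxiliary complex attached to a graph}
Take one odd variable $\xi_a$ of degree $-1$ for each arrow of a graph $G$, and let $\p$ be the derivation of the exterior algebra on these variables with $\p\xi_a=1$. The monomials $\xi_S=\pm\prod_{a\in S}\xi_a$ with $S$ acyclic span a subcomplex $C(G)$. Put
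$$
A(G):=L(G)\ot C(G).
$$
The union of an acyclic set in $G/J$ and an acyclic set in $J$ is acyclic in $G$, since a closed directed path either lies in $J$ or projects to a closed directed path in $G/J$. So multiplication gives associative chain maps
\begin{equation}\label{prod}
A(G/J)\ot A(J)\lon A(G).
\end{equation}
A non-loop edge $e=\{a,\bar a\}$ carries a canonical cocycle of degree $0$,
$$
t_e:=[a]\xi_a+[\bar a]\xi_{\bar a}=[a](\xi_a-\xi_{\bar a})\in A(e).
$$

\subsubsection{\bf Lemma}\label{LemA}
{\it The cohomology of $A(G)$ is one-dimensional and lies in degree $0$. It is spanned by the class $u_G$ of $\prod_{e\in T}t_e$, where $T$ is a spanning tree of $G$. This class does not depend on $T$.}

\begin{proof}
Let $e=\{a,\bar a\}$ be an edge, with $a$ going from $v$ to $w\neq v$. Let $C_0\subset C(G)$ be spanned by the $\xi_S$ with $a,\bar a\notin S$. Let $C_+\subset C_0$ be spanned by those for which $S$ has no directed path from $w$ to $v$, and $C_-\subset C_0$ by those for which $S$ has none from $v$ to $w$. Then
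$$
C(G)=C_0\oplus\xi_aC_+\oplus\xi_{\bar a}C_-,\qquad C_++C_-=C_0,\qquad C_+\cap C_-=C(G/e).
$$
Indeed, adding $a$ to $S$ closes a path exactly when $S$ leads from $w$ to $v$; an acyclic set cannot lead both ways; and identifying $v$ with $w$ closes a path exactly when $S$ leads one way or the other. Hence the substitution $\xi_a,\xi_{\bar a}\mapsto\xi$, where $\xi$ is a new variable with $\p\xi=1$, gives an exact sequence
$$
0\lon C(G/e)\xrightarrow{\ (\xi_a-\xi_{\bar a})\cdot\ }C(G)\lon C_0\oplus\xi C_0\lon 0.
$$
Multiplication by $\xi$ contracts the last complex. Therefore multiplication by $t_e$ is a quasi-isomorphism $A(G/e)\to A(G)$. Contract the edges of $T$ one after another. The graph $G/T$ has only loops, so $A(G/T)=\K$, and the first two claims follow.

\sip

Any two spanning trees are related by a sequence of exchanges of one edge $e$ for another edge $f$. For a single exchange, contracting the common edges reduces the last claim to a graph with two vertices joined by $e$ and $f$. Choose arrows $a\in e$ and $c\in f$ pointing the same way. Then $\{a,c\}$ and $\{\bar a,\bar c\}$ are acyclic, and
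\[
t_e-t_f=\p\big([a](\xi_a\xi_c-\xi_{\bar a}\xi_{\bar c})\big).\qedhere
\]
\end{proof}

In particular, the classes $u_G$ are preserved by isomorphisms of graphs. A spanning tree of $G/J$ and one of $J$ together form a spanning tree of $G$, so
\begin{equation}\label{mult}
u_{G/J}\,u_J=u_G,\qquad\text{and in particular}\qquad t_e\,u_{G/e}=u_G.
\end{equation}

\subsection{An auxiliary bicomplex}
Let $\sB^{(g,m)}$ be the graded space of invariant families
$$
x=\big(x_G\in\fo(G)\ot A(G)\big),
$$
indexed by ribbon graphs of type $(g,m)$. It carries the differential $\p$ of the complexes $A(G)$, and the operator
$$
(\delta x)_G:=\sum_{e\ \mathrm{inner}}\theta_e\,x_{G/e},\qquad \theta_e:=\tau_e\ot t_e .
$$
The elements $\theta_e$ are odd and $\p$-closed, so $\delta^2=0$ and $\delta\p+\p\delta=0$.

\sip

Call a pair $\Ga=(G,S)$ with $S$ acyclic a {\it partial quiver}. The arrows in $S$ are {\it solid}, and the edges with no arrow in $S$ are {\it dotted}. An element of $\sB^{(g,m)}$ has one component
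$$
x_\Ga\in\fo(\Ga):=\fo(G)\ot L(G)\,\xi_S
$$
for each partial quiver. The degree of this line is $p+q-db$, where $p=\#V(G)-1$ and $q$ is the number of dotted edges. The operators $\delta$ and $\p$ have $(p,q)$-bidegrees $(1,0)$ and $(0,1)$, so $\sB^{(g,m)}$ is a first quadrant bicomplex.

\sip

Set $s_a=\xi_a\epsilon_a$. Then for $q=0$ the line $\fo(\Ga)$ is the one in (\ref{or}), with the same products, and $\theta_e=\tau_a+\tau_{\bar a}$. So on every row $\delta$ is given by the second formula in (\ref{delta}), and {\it the row $q=0$ is the complex $\ORGC_{d+1}^{(g,m)}$}.

\subsubsection{\bf Corollary}\label{CorA}
{\it The cohomology $H(\sB^{(g,m)},\p)$ lies in the row $q=b$. With the differential induced by $\delta$, it is isomorphic to $\RGC_d^{(g,m)}$.}

\begin{proof}
Taking invariants of the finite groups $\mathrm{Aut}(G)$ is exact. By Lemma \ref{LemA}, the map $(x_G)\mapsto(x_G\ot u_G)$ is therefore a degree preserving isomorphism from $\RGC_d^{(g,m)}$ onto $H(\sB^{(g,m)},\p)$. It commutes with $\delta$ by (\ref{mult}). Finally, a spanning tree leaves exactly $b$ edges dotted.
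\end{proof}

\subsubsection{\bf Lemma}\label{LemB}
{\it Every row $q\geq 1$ of $\sB^{(g,m)}$ is acyclic with respect to $\delta$.}

\begin{proof}
For a partial quiver $\Ga=(G,S)$ in such a row, let $D(\Ga)$ be the set of dotted half-edges attached to non-univalent vertices. It is non-empty, since $G$ is connected and is not a single edge. For $\eta\in D(\Ga)$, attached to a vertex $v$, define $\Ga^\eta$ by putting a new bivalent vertex $w$ on $\eta$ and making the segment from $v$ to $w$ a solid arrow $a_\eta$:
$$
\underset{v}{\bu}\overset{\eta}{\cdots\cdots}
\qquad\rightsquigarrow\qquad
\underset{v}{\bu}\xrightarrow{\ a_\eta\ }\underset{w}{\bu}\overset{\eta}{\cdots\cdots}
$$
No closed solid path can pass through $w$, so $\Ga^\eta$ is a partial quiver of the same type. Its inner solid arrows are $a_\eta$ and the inner solid arrows $a$ of $\Ga$, and
$$
\Ga^\eta/a_\eta=\Ga,\qquad D(\Ga/a)=D(\Ga),\qquad \Ga^\eta/a=(\Ga/a)^\eta .
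$$
The last graph has a closed solid path if and only if $\Ga/a$ has one.

\sip

Multiplication by $\tau_{a_\eta}$ is an isomorphism $\fo(\Ga)\to\fo(\Ga^\eta)$, so we can define
$$
(hx)_\Ga:=\sum_{\eta\in D(\Ga)}\tau_{a_\eta}^{-1}\,x_{\Ga^\eta}.
$$
Since $\tau_{a_\eta}^{-1}\tau_a=-\tau_a\tau_{a_\eta}^{-1}$, we find
$$
(h\delta x)_\Ga
=\sum_{\eta\in D(\Ga)}\tau_{a_\eta}^{-1}\Big(\tau_{a_\eta}x_\Ga+\sum_{a\in S\ \mathrm{inner}}\tau_a\,x_{(\Ga/a)^\eta}\Big)
=\#D(\Ga)\,x_\Ga-(\delta hx)_\Ga .
$$
Thus the null-homotopic chain map $h\delta+\delta h$ multiplies each component by a positive integer. It is invertible, so the row is acyclic.
\end{proof}

Both spectral sequences of the first quadrant bicomplex $\sB^{(g,m)}$ converge. By Corollary \ref{CorA} and Lemma \ref{LemB}, the first page of each is concentrated in a single row. Hence
$$
H^\bu(\RGC_d^{(g,m)})\simeq H^\bu(\sB^{(g,m)},\delta+\p)\simeq H^\bu(\ORGC_{d+1}^{(g,m)}),
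$$
the second isomorphism being induced by the projection onto the row $q=0$. Every step commutes with relabelling the boundaries. This proves Theorem \ref{Thm1}.

\bigskip

{\Large
\section{\bf Proof of Theorem \ref{Thm2}}
}

\subsection{The bicomplex as a dg Lie algebra}
Put $\fb:=\prod_{g\geq1}\sB^{(g,1)}$. With the products (\ref{prod}), formula (\ref{preLie}) defines an operation $\circ$ on $\fb$. It is pre-Lie for the usual reason. In $(x\circ y)\circ z$, the terms coming from nested subgraphs add up to $x\circ(y\circ z)$, and the terms coming from disjoint subgraphs have a sum which is graded symmetric in $y$ and $z$. The maps (\ref{prod}) are chain maps, so $\p$ is a derivation of $\circ$.

\sip

To see that $\delta$ is a derivation of the bracket, admit for a moment all ribbon graphs with one boundary and at least one edge, trees included. Let $\theta$ be the family equal to $\theta_e$ on the graph consisting of one non-loop edge $e$, and zero elsewhere. The quotient $G/J$ is that graph exactly when $J$ is obtained from $G$ by erasing a univalent vertex together with its edge $e$, and then $J\simeq G/e$. So for $x\in\fb$,
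$$
(\theta\circ x)_G=\sum_{e\ \text{with a univalent end}}\theta_e\,x_{G/e},
\qquad
(-1)^{|x|}(x\circ\theta)_G=\sum_{e\ \text{not a loop}}\theta_e\,x_{G/e}.
$$
Hence $\delta x=-[\theta,x]$, and $(\fb,\delta+\p)$ is a dg Lie algebra.

\sip

The number of dotted edges is additive under $\circ$. Therefore the projection
$$
\pi_1:\fb\lon\orgc_{d+1}
$$
onto the row $q=0$ is a morphism of dg Lie algebras. It is a quasi-isomorphism by Lemma \ref{LemB}.

\subsection{A truncation connecting $\orgc_{d+1}$ with $\rgc_d$}
Let $A'(G)\subset A(G)$ be the subcomplex spanned by the elements of negative degree and the cocycles of degree $0$. Define $\rho:A'(G)\to\K$ to be zero in negative degrees, and to send a cocycle of degree $0$ with class $\lambda u_G$ to $\lambda$. By Lemma \ref{LemA}, both maps in
$$
A(G)\hookleftarrow A'(G)\stackrel{\rho}{\lon}\K
$$
are quasi-isomorphisms. The subcomplexes $A'(G)$ are closed under the products (\ref{prod}), and $\rho$ is multiplicative by (\ref{mult}). Moreover, $t_e\in A'(e)$ and $\rho(t_e)=1$.

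\sip

It follows that the families with $x_G\in\fo(G)\ot A'(G)$ form a dg Lie subalgebra $\fb'\subset\fb$, and that
$$
\pi_2:=\mathrm{id}\ot\rho:\ \fb'\lon\rgc_d
$$
is a morphism of dg Lie algebras. In each genus, the inclusion $\fb'\subset\fb$ and $\pi_2$ are maps of first quadrant bicomplexes, with $\RGC_d^{(g,1)}$ placed in the row $q=b$. Both induce isomorphisms on $\p$-cohomology, so both are quasi-isomorphisms. We obtain quasi-isomorphisms of dg Lie algebras
$$
\orgc_{d+1}\stackrel{\pi_1}{\longleftarrow}\fb'\stackrel{\pi_2}{\lon}\rgc_d,
$$
which proves Theorem \ref{Thm2}.

\end{document}
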